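\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\aleq}{\lesssim}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\alp}{\alpha}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
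\newcommand{\covD}{\mathbf D}
\newcommand{\thE}{\epsilon_{\ast}}
\newcommand{\ecs}{r_{\mathrm c}}
\newcommand{\Sstr}{S^{\mathrm{str}}}
\newcommand{\Sang}{S^{\mathrm{ang}}}
\newcommand{\pfstep}[1]{\vspace{.5em}\noindent{\bf #1.} }

\begin{document}

\title[]{A short proof of finite energy local well-posedness for the $(4+1)$-dimensional Maxwell-Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that the mass-less Maxwell-Klein-Gordon equation on $\bbR^{1+4}$ is locally well-posed in the global Coulomb gauge for all finite energy data, up to a time given by the energy concentration scale. We give a short proof of their theorem, including the $S^{1}$ bounds and continuous dependence, from the same small energy theorem of Krieger, Sterbenz and Tataru. The data are truncated to balls and half-spaces by integration along rays, and the large solution is written in closed form in terms of the resulting small ones. The gauge transformations in this formula are harmonic wherever they are used, so no product estimate for gauge transformations of critical regularity is needed.
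\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work on the Minkowski space $\bbR^{1+4}$, with coordinates $(t = x^{0}, x^{1}, \ldots, x^{4})$ and signature $(-,+,+,+,+)$. Our subject is the passage from small to large energy in the local theory of the Maxwell-Klein-Gordon system. Section~\ref{subsec:system} sets up the initial value problem, and Section~\ref{subsec:main} describes the result and its proof.

\subsection{The Maxwell-Klein-Gordon system} \label{subsec:system}
The unknown $\Phi = (A, \phi)$ consists of a real 1-form and a complex function. Put $\covD_{\mu} = \rd_{\mu} + i A_{\mu}$ and $F = \ud A$. The equations are
\begin{equation} \label{eq:MKG} \tag{MKG}
\rd^{\mu} F_{\nu \mu} = J_{\nu} := \Im(\phi \overline{\covD_{\nu} \phi}), \qquad \covD^{\mu} \covD_{\mu} \phi = 0.
\end{equation}
For real $\chi$, the \emph{gauge transformation} $\Gamma_{\chi} \Phi = (A - \ud \chi, e^{i \chi} \phi)$ takes solutions to solutions and leaves $F$ and the current $J$ unchanged. A solution is \emph{Coulomb} if $\dv A_{x} = 0$, where $A_{x} = (A_{1}, \ldots, A_{4})$.

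An \emph{initial data set} is a quadruple $\Xi = (a, e, f, g)$ on $\bbR^{4}$ that satisfies the Gauss equation
\begin{equation} \label{eq:gauss}
\dv e = \Im (f \overline{g}).
\end{equation}
It prescribes $(A_{j}, F_{0j}, \phi, \covD_{t} \phi)$ at $t = 0$, and it is \emph{Coulomb} if $\dv a = 0$. Gauge transformations act on data by $\Gamma_{\theta} \Xi = (a - \nb \theta, e, e^{i \theta} f, e^{i \theta} g)$. We write $\calH^{1}$ for the data sets with $a, f \in \dot{H}^{1}$ and $e, g \in L^{2}$. The energy of $\Xi$ in a set $O$ is
\begin{equation*}
\calE_{O}[\Xi] = \int_{O} \rho \, \ud x, \qquad \rho = \tfrac{1}{2} \big( \abs{\ud a}^{2} + \abs{e}^{2} + \abs{(\nb + i a) f}^{2} + \abs{g}^{2} \big),
\end{equation*}
and $\calE = \calE_{\bbR^{4}}$. The scaling $\Phi \mapsto \lambda \Phi(\lambda t, \lambda x)$ preserves both \eqref{eq:MKG} and $\calE$.

\subsection{Main result and ideas} \label{subsec:main}
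Let $\thE$ be the constant in Theorem~\ref{thm:KST} below, and let $c > 0$ be a small absolute constant. For data of energy at most $E$, the \emph{energy concentration scale} $\ecs$ is given by
\begin{equation} \label{eq:ecs}
\ecs = \sup \set{r > 0 : \calE_{B_{r}(x)}[\Xi] < \delta_{0} \text{ for all } x}, \qquad \delta_{0} = c\, \thE^{2} \min \set{1, \thE^{2} E^{-1}}.
\end{equation}
We give a new proof of the following theorem of Oh and Tataru \cite{OT1}.

\begin{theorem}[Local well-posedness, short form] \label{thm:simple}
Let $\Xi \in \calH^{1}$ be Coulomb, with $\calE[\Xi] \leq E$. Then \eqref{eq:MKG} has a unique admissible Coulomb solution with data $\Xi$ for $\abs{t} \leq \ecs$. This solution depends continuously on $\Xi$ and inherits its higher regularity.
\end{theorem}

Admissible solutions are limits of classical ones; see Section~\ref{subsec:sol}. The complete statement is Theorem~\ref{thm:main}, which corresponds to \cite[Theorem~6.1]{OT1}. The threshold $\delta_{0}$ in \cite{OT1} is a small multiple of $\thE^{2} \min \set{1, \thE^{4} E^{-2}}$, so \eqref{eq:ecs} is slightly less restrictive.

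As in \cite{OT1}, the nonlinear input is the small energy theory. It is phrased in terms of
\begin{equation*}
\nrm{\Phi}_{\calS[I]} = \nrm{A_{0}}_{Y^{1}[I]} + \nrm{A_{x}}_{S^{1}[I]} + \nrm{\phi}_{S^{1}[I]},
\end{equation*}
where $I$ is a time interval. The spaces $Y^{1}$ and $S^{1}$ are recalled in Sections~\ref{subsec:spaces} and \ref{subsec:S1}.

\begin{theorem}[{Krieger-Sterbenz-Tataru \cite[Theorem~1 and Sections~4--5]{KST}}] \label{thm:KST}
There is $0 < \thE \leq 1$ with the following properties. Let $I \ni 0$ be a compact interval.
\begin{enumerate}
\item Classical Coulomb data with $\calE[\Xi] < \thE^{2}$ have a classical Coulomb solution $\Phi$ on $I$, and $\nrm{\Phi}_{\calS[I]} \aleq \calE[\Xi]^{1/2}$.
\item The map $\Xi \mapsto \Phi \in \calS[I]$ extends continuously to all Coulomb data in $\calH^{1}$ with $\calE[\Xi] < \thE^{2}$.
\item If moreover $\Xi \in \calH^{N}$, then $\rd_{t,x}^{\gamma} \Phi \in \calS[I]$ for $\abs{\gamma} < N$.
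\end{enumerate}
\end{theorem}

We follow the usual plan of truncating the data, solving the small problems and assembling the solutions. Truncation is obstructed by the Gauss equation, and assembly by the infinite speed of propagation in the Coulomb gauge. Three observations let us deal with these obstructions directly.

\pfstep{Truncation to convex sets} Cutting off $(e, f, g)$ by $(\eta^{2}, \eta, \eta)$ produces the error $e \cdot \nb \eta^{2}$ in \eqref{eq:gauss}. This error is as regular as $e$, so it may be removed by an operator that gains no derivatives. Integration along rays from a point $p$ does this without changing the data on any convex set containing $p$ on which $\eta = 1$. Since a neighborhood of infinity is covered by eight half-spaces, convex sets are all we need.

\pfstep{A formula for the solution} Let $\Phi_{[\alp]}$ be the small solutions and $\psi_{\alp}$ a suitable partition of unity. The current is gauge invariant, so it can be assembled before any gauge is chosen. It then determines $A_{0}$, and $A_{0}$ determines the gauge. This leads to
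\begin{equation} \label{eq:formula}
\begin{aligned}
J &= \sum_{\alp} \psi_{\alp} J_{[\alp]}, & A_{0} &= - \Delta^{-1} J_{0}, \\
\chi_{\alp} &= - \theta_{\alp} + \int_{0}^{t} (A_{[\alp] 0} - A_{0}) \, \ud s, \qquad & \Phi &= \sum_{\alp} \psi_{\alp} \, \Gamma_{\chi_{\alp}} \Phi_{[\alp]},
\end{aligned}
\end{equation}
where $\theta_{\alp}$ is the gauge transformation that makes the truncated data Coulomb.

\pfstep{Smooth multipliers suffice} Near $\supp \psi_{\alp}$, the function $\chi_{\alp}$ connects two Coulomb solutions and is therefore harmonic. So $\psi_{\alp} e^{i \chi_{\alp}}$ has two bounded space-time derivatives, and we only have to show that such functions multiply $S^{1}$.

\vspace{.5em}
The first observation replaces the Bogovski\u{\i} operator, the Hodge boundary value problem and the two gluing constructions of \cite{OT1}. The second replaces the inductive patching of gauges and the subsequent correction to the Coulomb gauge. The third removes the need for critical spaces of gauge transformations, with their algebra, Moser, product and elliptic estimates. In addition, we use finite speed of propagation only for smooth solutions. We do not reprove the gluing results of \cite{OT1}, which have further applications in \cite{OT3}.

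\subsection{Other works and sources of the method}
In dimension $3+1$, global solutions of \eqref{eq:MKG} were constructed by Eardley-Moncrief \cite{EM} for regular data and by Klainerman-Machedon \cite{KM} for finite energy data. In dimension $4+1$, Selberg \cite{Sel} proved local well-posedness above the critical regularity. Small critical data were treated by Rodnianski-Tao \cite{RT} in dimensions $6+1$ and higher, and by Krieger-Sterbenz-Tataru \cite{KST} in dimension $4+1$. Global regularity for large energy is due to Oh-Tataru \cite{OT1, OT2, OT3} and, independently, Krieger-L\"uhrmann \cite{KL}. None of these large energy results is used here.

The closest work is \cite{OT1}. From it we take the overall plan, the cutoff $(\eta^{2}, \eta, \eta)$, and the use of harmonicity for transformations between Coulomb gauges. The ray integral is the homotopy formula of the Poincar\'e lemma. It appears in \cite[Section~4.1]{OT1} as motivation, and is then replaced by a smoothing operator. Krieger-L\"uhrmann \cite{KL} also obtain their local existence result by localizing the data and using gauge invariance with a form of Huygens' principle. For the Yang-Mills equation, Oh-Tataru \cite{OT4} assemble small solutions in the temporal gauge, and \eqref{eq:formula} may be read as such an assembly followed by an explicit return to the Coulomb gauge. Our truncation to a half-space sends the excess charge to infinity inside a cone, in the spirit of Carlotto-Schoen \cite{CS} and Mao-Tao \cite{MT}. Finally, the device of splitting a multiplier at the modulation scale comes from the wave maps literature \cite{Tao, Tat}, and is also used in \cite[Section~7]{OT1}.

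\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:data} treats the truncation of data, and Section~\ref{sec:unique} finite speed of propagation. The main theorem is proved in Section~\ref{sec:lwp}, except for the multiplier estimate, which is proved in Section~\ref{sec:mult}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and dyadic projections}
We write $\nb$ for the spatial gradient, $\rd$ for the space-time gradient, and $\brk{x} = (1 + \abs{x}^{2})^{1/2}$. In $L^{q} X$, the norm $L^{q}$ is taken in time. We realize $\dot{H}^{1}(\bbR^{4})$ as a subspace of $L^{4}$, so that $\Delta^{-1}$ maps $L^{4/3} \subset \dot{H}^{-1}$ into $\dot{H}^{1}$. Hardy's inequality, duality and interpolation give
\begin{equation} \label{eq:hardy}
\nrm{m h}_{\dot{H}^{s}} \aleq \nrm{(m, \brk{x} \nb m)}_{L^{\infty}} \nrm{h}_{\dot{H}^{s}} \quad (\abs{s} \leq 1), \qquad
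\nrm{h}_{\dot{H}^{-1/2}} \aleq \nrm{\brk{x} h}_{L^{2}}.
\end{equation}

Fix a smooth nonincreasing function $\zeta$ on $\bbR$, equal to $1$ on $(-\infty, 1]$ and to $0$ on $[2, \infty)$. Frequencies $(\tau, \xi)$ refer to the plane waves $e^{i (x \cdot \xi - t \tau)}$. The multipliers $P_{\leq k}$, $Q_{\leq k}$ and $S_{\leq k}$ have the symbols
\begin{equation*}
\zeta(2^{-k} \abs{\xi}), \qquad \zeta(2^{-k} \abs{\abs{\tau} - \abs{\xi}}), \qquad \zeta(2^{-k} \abs{(\tau, \xi)}).
\end{equation*}
We put $P_{k} = P_{\leq k} - P_{\leq k-1}$ and $\widetilde{P}_{k} = \sum_{\abs{k' - k} \leq 2} P_{k'}$, and similarly for $Q$. The operator $Q^{\pm}$ restricts to $\pm \tau > 0$.

\subsection{Classical and admissible solutions} \label{subsec:sol}
A data set belongs to $\calH^{N}$ if its derivatives of order less than $N$ have finite $\calH^{1}$ norm. It is \emph{classical} if $a, e, f, g \in H^{\infty}$. The $C_{t} \calH^{1}$ norm of $\Phi$ is $\sup_{t} (\nrm{\Phi}_{\dot{H}^{1}} + \nrm{\rd_{t} \Phi}_{L^{2}})$. A smooth solution on a compact time interval is \emph{classical} if it and all its derivatives have finite $C_{t} \calH^{1}$ norm, and $A_{x}, \phi \in C_{t} L^{2}$. A solution is \emph{admissible} if, on each compact subinterval, it is a $C_{t} \calH^{1}$ limit of classical solutions. The approximating solutions need not be Coulomb.

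\begin{remark}
In \cite{OT1}, classical solutions are also asked to satisfy $A_{0} \in C_{t} L^{2}$. Since $\rd_{t} A_{0} \in C_{t} L^{2}$, this holds exactly when $A_{0}(0) \in L^{2}$. In the Coulomb gauge $A_{0}(0) = - \Delta^{-1} \Im(f \overline{g})$, so it is a condition on the data, and it fails whenever $\int \Im (f \overline{g}) \neq 0$. For this reason we omit it.

The admissible class is the same under either convention. Indeed, given a classical $\Phi$, let $b_{n} = P_{\leq -n} A_{0}(0)$. Then $\Gamma_{t b_{n}} \Phi$ is classical and has its time component in $C_{t} L^{2}$. It converges to $\Phi$ in $C_{t} \calH^{1}$, because $b_{n} \to 0$ in $\dot{H}^{1} \cap \dot{H}^{2} \cap L^{\infty}$.
\end{remark}

Classical Coulomb data are dense among the Coulomb data in $\calH^{1}$. To see this, apply $\sum_{\abs{k} \leq n} P_{k}$ to $a$, $f$, $g$ and the divergence-free part of $e$, obtaining $a^{n}$, $f^{n}$, $g^{n}$ and $b^{n}$. Then set $e^{n} = b^{n} + \nb \Delta^{-1} \Im(f^{n} \overline{g^{n}})$. We have $e^{n} \to e$ in $L^{2}$, since $f^{n} \overline{g^{n}} \to f \overline{g}$ in $L^{4/3}$.

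\subsection{Space-time function spaces} \label{subsec:spaces}
Functions in $Y^{1}$ and $S^{1}$ take values in $\dot{H}^{1}$, and both norms control $\nrm{\rd w}_{L^{\infty} L^{2}}$. The spaces $Y^{1}[I]$ and $S^{1}[I]$ are defined by restriction from $\bbR^{1+4}$. The $Y^{1}$ norm is $\nrm{\rd w}_{L^{\infty} L^{2} \cap L^{2} \dot{H}^{1/2}}$. For a compact interval $I$ we have
\begin{align}
\nrm{w}_{Y^{1}[I]} &\aleq \nrm{\rd w}_{L^{\infty} L^{2} \cap L^{2} \dot{H}^{1/2}}, \label{eq:Ylin} \\
\nrm{w}_{S^{1}[I]} &\aleq \nrm{\rd w}_{L^{\infty} L^{2}} + \nrm{\Box w}_{L^{1} L^{2} \cap L^{2} \dot{H}^{-1/2}}, \label{eq:Slin}
\end{align}
where the norms on the right are taken over $I \times \bbR^{4}$. For \eqref{eq:Ylin}, extend $w$ beyond each endpoint $t_{0}$ by $e^{-\abs{t - t_{0}} \abs{\nb}} w(t_{0})$. For \eqref{eq:Slin}, extend $w$ by free waves, apply the linear estimate of \cite{KST} with zero magnetic potential to each $P_{k} w$, and square sum.

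\section{Truncation of finite energy initial data sets} \label{sec:data}

We first truncate a data set to one convex set. We then cover $\bbR^{4}$ by finitely many convex sets for which the truncated data are small.

\subsection{Truncation to a convex set}
Let $U \subset \bbR^{4}$ be open and convex, and let $p \in U$. Let $\eta : \bbR^{4} \to [0, 1]$ be smooth and equal to $1$ on $U$. Assume that $\nb \eta$ has compact support and that
\begin{equation} \label{eq:eta}
\nrm{\nb \eta}_{L^{4}} + \nrm{\abs{x - p} \nb \eta}_{L^{\infty}} \aleq 1.
\end{equation}
Define the linear map
\begin{equation*}
T \Xi = (\eta a, \, \eta^{2} e - v, \, \eta f, \, \eta g), \qquad
v(x) = (x - p) \int_{0}^{1} (e \cdot \nb \eta^{2})(p + s(x - p)) \, s^{3} \, \ud s.
\end{equation*}

\begin{lemma} \label{lem:trunc}
The map $T$ is continuous from $\calH^{N}$ to itself for every $N \geq 1$, and $T \Xi = \Xi$ on $U$. Moreover,
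\begin{equation} \label{eq:trunc}
\calE[T \Xi]^{1/2} \aleq \sigma + \sigma^{2}, \qquad \text{where } \sigma = \calE_{\supp \eta}[\Xi]^{1/2} + \nrm{(a, f)}_{L^{4}(\supp \eta)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $p = 0$, and write $h = e \cdot \nb \eta^{2}$ and $H = x h$. Then $v(x) = \int_{0}^{1} H(s x) s^{2} \, \ud s$. Since $\nrm{H(s \, \cdot)}_{L^{2}} = s^{-2} \nrm{H}_{L^{2}}$, Minkowski's inequality gives
\begin{equation*}
\nrm{\nb^{n} v}_{L^{2}} \leq \nrm{\nb^{n} H}_{L^{2}} \qquad (n \geq 0).
\end{equation*}
Thus $T$ is bounded in each $\calH^{N}$ norm, and $\nrm{v}_{L^{2}} \aleq \nrm{e}_{L^{2}(\supp \eta)}$. Next,
\begin{equation*}
\dv v = \int_{0}^{1} \frac{\ud}{\ud s} \big( s^{4} h(s x) \big) \, \ud s = h,
\end{equation*}
first for smooth $h$ and then by approximation. Hence $\dv (\eta^{2} e - v) = \eta^{2} \Im(f \overline{g})$, which is \eqref{eq:gauss} for $T \Xi$. Since $h$ vanishes on the convex set $U \ni 0$, so does $v$. Finally, \eqref{eq:trunc} follows from H\"older's inequality and the identities
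\begin{equation*}
\ud (\eta a) = \eta \, \ud a + \ud \eta \wedge a, \qquad
(\nb + i \eta a)(\eta f) = \eta (\nb + i a) f + f \nb \eta + i \eta (\eta - 1) a f. \qedhere
\end{equation*}
\end{proof}

If $\Xi$ is Coulomb, then $\dv (\eta a) = a \cdot \nb \eta$ is supported in a fixed compact set. Its Newton potential
\begin{equation} \label{eq:theta}
\theta = \Delta^{-1} (a \cdot \nb \eta) \quad \text{satisfies} \quad \nrm{\theta}_{L^{\infty} \cap \dot{H}^{1} \cap \dot{H}^{2}} \aleq_{\eta} \nrm{a}_{L^{4}},
\end{equation}
and $\nb \theta \in H^{N+1}$ when $\Xi \in \calH^{N}$. By the Leibniz rule, $\Xi \mapsto \Gamma_{\theta} T \Xi$ is therefore a continuous map on the Coulomb data in $\calH^{1}$. It preserves $\calH^{N}$ and the class of classical data, and $\calE[\Gamma_{\theta} T \Xi] = \calE[T \Xi]$.

\subsection{A covering by balls and half-spaces} \label{subsec:cover}
Given $R \geq 1$, consider the following finite family of triples $(U_{\alp}, p_{\alp}, \eta_{\alp})$:
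\begin{itemize}
\item the balls $U = B_{5}(p)$ with $p \in \bbZ^{4}$ and $\abs{p} \leq 50 R$, where $\eta = \zeta(\abs{x - p} / 5)$;
\item the eight half-spaces $U = \set{\pm x^{j} > 2 R}$, where $\eta = 1 - \zeta(\abs{x} / R)$ and $p$ is the point $\pm 3 R$ on the $x^{j}$-axis.
\end{itemize}
All of them satisfy \eqref{eq:eta} with an absolute constant. We denote the corresponding truncations by $T_{\alp}$, and put $V_{\alp} = \set{x : \overline{B_{2}(x)} \subset U_{\alp}}$.

To the balls and the half-spaces attach, respectively, the functions
\begin{equation*}
\zeta(\abs{x - p}) \qquad \text{and} \qquad \Big( 1 - \zeta \Big( \frac{\abs{x}}{24 R} \Big) \Big) \Big( 1 - \zeta \Big( \pm \frac{6 x^{j}}{\abs{x}} - 1 \Big) \Big).
\end{equation*}
Their sum is at least $1$, because every $x$ lies within distance $1$ of $\bbZ^{4}$ and has a coordinate with $\abs{x^{j}} \geq \abs{x} / 2$. Dividing by the sum gives a partition of unity $\psi_{\alp}$, homogeneous of degree zero for large $\abs{x}$. For a half-space, each $x \in \supp \psi_{\alp}$ has distance at least $\abs{x} / 3 - 4 R \geq \abs{x} / 6$ from the complement of $V_{\alp}$. For a ball, this distance is at least $1$. Hence, for some $0 < c_{R} \leq \frac{1}{2}$,
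\begin{equation} \label{eq:psi}
\abs{\nb^{n} \psi_{\alp}} \aleq_{n, R} \brk{x}^{-n} \quad (n \geq 0), \qquad B_{c_{R} \brk{x}}(x) \subset V_{\alp} \quad \text{for } x \in \supp \psi_{\alp}.
\end{equation}

\begin{lemma} \label{lem:small}
Let $\Xi \in \calH^{1}$ be Coulomb, with $\calE[\Xi] \leq E$. Suppose that its energy is at most $\delta_{0}$ in every ball of radius $\frac{1}{2}$, and also in $\set{\abs{x} > r_{0}}$. Let $R = 1 + 2 r_{0} + r_{0} (E / \delta_{0})^{1/4}$. If the constant $c$ in \eqref{eq:ecs} is small enough, then $\calE[T_{\alp} \Xi] < \thE^{2}$ for all $\alp$.
\end{lemma}

\begin{proof}
The Coulomb condition gives $a_{k} = \Delta^{-1} \rd^{j} (\ud a)_{jk}$, and the diamagnetic inequality gives $\abs{\nb \abs{f}} \leq \abs{(\nb + i a) f}$. Therefore
\begin{equation*}
\abs{a} + \abs{f} \aleq \abs{x}^{-3} \ast \rho^{1/2}.
\end{equation*}
Recall that convolution with $\abs{x}^{-3}$ maps $L^{2}$ to $L^{4}$.

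For a ball we estimate this convolution in $L^{4}(B_{10}(p))$. The part of $\rho$ in $B_{32}(p)$ contributes $O(\delta_{0}^{1/2})$. For $n \geq 5$, the shell $2^{n} \leq \abs{y - p} < 2^{n+1}$ carries energy $O(\min \set{2^{4n} \delta_{0}, E})$. By Cauchy-Schwarz, the shells contribute at most a constant times
\begin{equation*}
\sum_{n} \min \set{2^{n} \delta_{0}^{1/2}, 2^{-n} E^{1/2}} \aleq (\delta_{0} E)^{1/4}.
\end{equation*}

For a half-space we estimate it in $L^{4}(\abs{x} \geq R)$. The part of $\rho$ outside $B_{r_{0}}(0)$ contributes $O(\delta_{0}^{1/2})$. The rest is pointwise $O(r_{0}^{2} E^{1/2} \abs{x}^{-3})$, so it contributes $O(r_{0}^{2} E^{1/2} R^{-2}) = O(\delta_{0}^{1/2})$.

In both cases $\sigma \aleq \delta_{0}^{1/2} + (\delta_{0} E)^{1/4} \aleq c^{1/4} \thE$, and \eqref{eq:trunc} applies.
\end{proof}

\section{Local geometric uniqueness of smooth solutions} \label{sec:unique}

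The following form of finite speed of propagation is well known (cf.\ \cite{EM}). We include the proof.

\begin{lemma} \label{lem:fsp}
Let $\Phi$ and $\Phi'$ be smooth solutions on $I \times \bbR^{4}$, where $I \ni 0$ is an interval. Suppose that their data satisfy $\Xi' = \Gamma_{\theta} \Xi$ on an open set $U$, with $\theta$ smooth. Then
\begin{equation*}
\Phi' = \Gamma_{\chi} \Phi, \qquad \chi = \theta + \int_{0}^{t} (A_{0} - A'_{0}) \, \ud s,
\end{equation*}
at every point $(t, x)$ such that $\set{y : \abs{y - x} \leq \abs{t}} \subset U$.
\end{lemma}

\begin{proof}
Transform $\Phi$ by $\theta + \int_{0}^{t} A_{0} \, \ud s$ and $\Phi'$ by $\int_{0}^{t} A'_{0} \, \ud s$. We are reduced to the case $A_{0} = A'_{0} = 0$ and $\theta = 0$. With $\pi_{\mu} = \covD_{\mu} \phi$, we then have
\begin{align*}
\rd_{t} A_{j} &= F_{0j}, & \rd_{t} F_{0j} &= \rd^{k} F_{kj} + \Im(\phi \overline{\pi_{j}}), & \rd_{t} F_{jk} &= \rd_{j} F_{0k} - \rd_{k} F_{0j}, \\
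\rd_{t} \phi &= \pi_{0}, & \rd_{t} \pi_{0} &= \rd^{j} \pi_{j} + i A^{j} \pi_{j}, & \rd_{t} \pi_{j} &= \rd_{j} \pi_{0} + i A_{j} \pi_{0} + i F_{0j} \phi.
\end{align*}
This is a symmetric hyperbolic system for $\mathbf{u} = (A_{x}, \phi, (F_{\mu \nu})_{\mu < \nu}, \pi)$. Its principal part has constant coefficients and speeds at most $1$, and the other terms are polynomials in $\mathbf{u}$. Say $t > 0$, and let $y(s) = \int_{B_{t - s}(x)} \abs{\mathbf{u} - \mathbf{u}'}^{2}(s)$. Both solutions are bounded on this compact cone, so the energy inequality gives $\dot{y} \leq C y$ on $[0, t]$. Since $y(0) = 0$, we get $y = 0$.
\end{proof}

\section{Local well-posedness in the global Coulomb gauge} \label{sec:lwp}

We can now state and prove the full result.

\begin{theorem}[Local well-posedness, full form] \label{thm:main}
Let $\Xi \in \calH^{1}$ be Coulomb, with $\calE[\Xi] \leq E$. Let $0 < r \leq \ecs$ be finite and put $I = [-r, r]$. Let $r_{0}$ be the radius of a ball outside which the energy of $\Xi$ is at most $\delta_{0}$.
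\begin{enumerate}
\item There is a unique admissible Coulomb solution $\Phi$ on $I \times \bbR^{4}$ with data $\Xi$.
\item We have $\nrm{\Phi}_{\calS[I]} \leq C(E, r_{0} / r)$. In particular, the bound depends on $\Xi$ only through $\rho$.
\item If $\Xi \in \calH^{N}$, then $\rd^{\gamma} \Phi \in \calS[I]$ for $\abs{\gamma} < N$. If $\Xi$ is classical, so is $\Phi$.
\item If Coulomb data $\Xi^{n}$ converge to $\Xi$ in $\calH^{1}$, then for large $n$ they have unique admissible Coulomb solutions $\Phi^{n}$ on $I \times \bbR^{4}$, and $\Phi^{n} \to \Phi$ in $\calS[I]$.
\end{enumerate}
\end{theorem}

After a translation and a dyadic rescaling, the ball is centered at the origin and $\frac{1}{2} < r \leq 1$. Then Lemma~\ref{lem:small} applies, and we fix the corresponding $R$ and covering. We construct the solution on $[-1, 1]$, and prove uniqueness on every subinterval containing $0$. So from now on
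\begin{equation*}
I = [-1, 1], \qquad I' = [-2, 2].
\end{equation*}
Implicit constants in this section may depend on $E$ and $R$.

\subsection{Estimates for harmonic gauge transformations}
For a function $m$ on $I' \times \bbR^{4}$, put
\begin{equation*}
\nrm{m}_{\calM} = \sum_{\abs{\gamma} \leq 2} \nrm{\brk{x}^{\abs{\gamma}} \rd^{\gamma} m}_{L^{\infty}(I' \times \bbR^{4})}.
\end{equation*}

\begin{lemma} \label{lem:mult}
We have $\nrm{m u}_{S^{1}[I]} \aleq \nrm{m}_{\calM} \nrm{u}_{S^{1}[I]}$.
\end{lemma}

This is proved in Section~\ref{sec:mult}. Let $\calG_{\alp}$ be the space of real functions $\chi$ on $I' \times \bbR^{4}$ such that $\Delta \chi = 0$ on $I' \times V_{\alp}$ and
\begin{equation*}
\nrm{\chi}_{\calG_{\alp}} := \nrm{(\chi, \rd_{t} \chi)}_{L^{\infty} \dot{H}^{1}} + \nrm{\rd_{t}^{2} \chi}_{L^{\infty} L^{2}} < \infty.
\end{equation*}

\begin{lemma} \label{lem:gauge}
The map $(\chi, \Phi) \mapsto \psi_{\alp} \Gamma_{\chi} \Phi$ takes $\calG_{\alp} \times \calS[I]$ into $\calS[I]$, and is Lipschitz on bounded sets.
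\end{lemma}

\begin{proof}
We drop the index $\alp$. Let $\rd^{\gamma} = \rd_{t}^{i} \nb^{n}$ with $i \leq 2$, and let $x \in \supp \psi$. By \eqref{eq:psi} and the interior estimate for the harmonic function $\rd_{t}^{i} \chi(t)$,
\begin{equation*}
\brk{x}^{2 \abs{\gamma}} \abs{\rd^{\gamma} \chi(t, x)}^{2} \aleq_{n} \int_{B_{c_{R} \brk{x}}(x)} \brk{y}^{2i - 4} \abs{\rd_{t}^{i} \chi(t, y)}^{2} \, \ud y.
\end{equation*}
By Hardy's inequality, the same integral over all of $\bbR^{4}$ is $O(\nrm{\chi}_{\calG}^{2})$. We may either take the supremum in $x$ or integrate against $\brk{x}^{-4} \, \ud x$. This gives, on $I' \times \supp \psi$,
\begin{equation} \label{eq:harmonic}
\nrm{\brk{x}^{\abs{\gamma}} \rd^{\gamma} \chi}_{L^{\infty} L^{\infty}} + \nrm{\brk{x}^{\abs{\gamma} - 2} \rd^{\gamma} \chi}_{L^{\infty} L^{2}} \aleq_{n} \nrm{\chi}_{\calG}.
\end{equation}

By the first bound and the chain rule, $\chi \mapsto \psi e^{i \chi} \in \calM$ is Lipschitz on bounded sets. Lemma~\ref{lem:mult} then handles $\psi e^{i \chi} \phi$, as well as $\psi A_{x}$. For $\psi A_{0}$ we use \eqref{eq:Ylin}. The term $\psi \, \rd A_{0}$ is controlled by \eqref{eq:hardy}, and $A_{0} \nb \psi$ is controlled in $L^{\infty} H^{1}$ by Hardy's inequality.

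It remains to treat $b_{\mu} = \psi \, \rd_{\mu} \chi$, which is linear in $\chi$. The second bound in \eqref{eq:harmonic} gives
\begin{equation*}
\nrm{\rd b_{0}}_{L^{\infty} H^{1}} + \nrm{\rd b_{j}}_{L^{\infty} L^{2}} + \nrm{\brk{x} \Box b_{j}}_{L^{\infty} L^{2}} \aleq \nrm{\chi}_{\calG} \qquad (j = 1, \ldots, 4),
\end{equation*}
since at most two time derivatives fall on $\chi$ in each term. Now \eqref{eq:hardy}, \eqref{eq:Ylin} and \eqref{eq:Slin} bound $b_{0}$ in $Y^{1}[I]$ and $b_{j}$ in $S^{1}[I]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\calN$ be the set of Coulomb data in $\calH^{1}$ whose truncations under every $T_{\alp}$ have energy less than $\thE^{2}$. By Lemmas~\ref{lem:trunc} and \ref{lem:small}, it is a relatively open neighborhood of the given data set. We solve the problem for every $\Xi \in \calN$.

\pfstep{Step 1. Definition of the solution}
Let $\theta_{\alp}$ be given by \eqref{eq:theta} with $\eta = \eta_{\alp}$. Let $\Phi_{[\alp]}$ be the solution on $I'$ with data $\Gamma_{\theta_{\alp}} T_{\alp} \Xi$ provided by Theorem~\ref{thm:KST}, and let $J_{[\alp]}$ be its current. Define $J$, $A_{0}$, $\chi_{\alp}$ and $\Phi$ on $I' \times \bbR^{4}$ by \eqref{eq:formula}. The time component of each $\Gamma_{\chi_{\alp}} \Phi_{[\alp]}$, and hence of $\Phi$, is indeed $A_{0}$.

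The solutions $\Phi_{[\alp]} \in \calS[I']$ depend continuously on $\Xi$. Since
\begin{equation} \label{eq:current}
J_{[\alp] \mu} = \Im(\phi_{[\alp]} \overline{\rd_{\mu} \phi_{[\alp]}}) - A_{[\alp] \mu} \abs{\phi_{[\alp]}}^{2},
\end{equation}
H\"older's inequality shows that $J \in C_{t} L^{4/3}$ depends continuously on $\Xi$. Hence so do $A_{0} \in C_{t} \dot{H}^{1}$ and $\chi_{\alp} \in C^{1}_{t} \dot{H}^{1}$.

\pfstep{Step 2. Verification for classical data}
Let $\Xi \in \calN$ be classical. Then each $\Phi_{[\alp]}$ is classical, so all derivatives of $J$ lie in $C_{t} L^{4/3}$. Thus $A_{0}$ and $\chi_{\alp}$ are smooth. On $U_{\alp} \cap U_{\beta}$, the data of $\Phi_{[\beta]}$ are obtained from those of $\Phi_{[\alp]}$ by $\Gamma_{\theta_{\beta} - \theta_{\alp}}$. Moreover,
\begin{equation*}
\theta_{\beta} - \theta_{\alp} + \int_{0}^{t} (A_{[\alp] 0} - A_{[\beta] 0}) \, \ud s = \chi_{\alp} - \chi_{\beta}.
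\end{equation*}
So Lemma~\ref{lem:fsp} gives $\Gamma_{\chi_{\alp}} \Phi_{[\alp]} = \Gamma_{\chi_{\beta}} \Phi_{[\beta]}$ on $I' \times (V_{\alp} \cap V_{\beta})$. As $\supp \psi_{\beta} \subset V_{\beta}$, it follows that
\begin{equation} \label{eq:local}
\Phi = \Gamma_{\chi_{\alp}} \Phi_{[\alp]} \quad \text{on } I' \times V_{\alp}.
\end{equation}
Therefore $\Phi$ is a smooth solution of \eqref{eq:MKG}, with data $\Xi$ and current $J$. The equation with $\nu = 0$ reads
\begin{equation*}
\rd_{t} \dv A_{x} = J_{0} + \Delta A_{0} = 0,
\end{equation*}
so $\Phi$ is Coulomb. From the conservation law $\rd^{\nu} J_{\nu} = 0$ and from \eqref{eq:local}, we now obtain
\begin{equation} \label{eq:identities}
\rd_{t} A_{0} = - \Delta^{-1} \dv J_{x} \quad \text{on } I' \times \bbR^{4}, \qquad \Delta \chi_{\alp} = 0 \quad \text{on } I' \times V_{\alp}.
\end{equation}

\pfstep{Step 3. Bounds and continuous dependence}
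By Step~1 and the density of classical data, \eqref{eq:identities} holds for every $\Xi \in \calN$. In particular,
\begin{equation*}
\rd_{t}^{2} \chi_{\alp} = \rd_{t} A_{[\alp] 0} + \Delta^{-1} \dv J_{x}.
\end{equation*}
Hence $\chi_{\alp}$ belongs to $\calG_{\alp}$, depends continuously on $\Xi$ in that space, and obeys
\begin{equation} \label{eq:chi}
\nrm{\chi_{\alp}}_{\calG_{\alp}} \aleq \nrm{\theta_{\alp}}_{\dot{H}^{1}} + \nrm{\Phi_{[\alp]}}_{\calS[I']} + \nrm{J}_{L^{\infty} L^{4/3}} \aleq 1 + \calE[\Xi]^{1/2}.
\end{equation}
We apply Lemma~\ref{lem:gauge} to each of the finitely many terms of $\Phi$. It shows that $\Xi \mapsto \Phi$ is continuous from $\calN$ to $\calS[I]$, and that the bound in (2) holds.

\pfstep{Step 4. Persistence of regularity}
Let $\Xi \in \calN \cap \calH^{N}$ and $\abs{\gamma} < N$. Theorem~\ref{thm:KST} gives $\rd^{\gamma} \Phi_{[\alp]} \in \calS[I']$. By \eqref{eq:current}, we have $\rd^{\gamma} J \in L^{\infty} L^{4/3}$, and so $\rd^{\gamma} \chi_{\alp} \in \calG_{\alp}$ as in \eqref{eq:chi}. Applying \eqref{eq:harmonic} to these derivatives, we find that $\rd^{\gamma} (\psi_{\alp} e^{i \chi_{\alp}}) \in \calM$. The Leibniz rule and Lemma~\ref{lem:mult} give $\rd^{\gamma} \phi \in S^{1}[I]$. Likewise, $\rd^{\gamma} A$ is a sum of terms
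\begin{equation*}
(\rd^{\gamma'} \psi_{\alp}) (\rd^{\gamma''} A_{[\alp]} - \ud \rd^{\gamma''} \chi_{\alp}), \qquad \gamma' + \gamma'' = \gamma.
\end{equation*}
Lemma~\ref{lem:gauge} applies to them, because its proof uses $\psi_{\alp}$ only through \eqref{eq:psi}, which $\rd^{\gamma'} \psi_{\alp}$ also satisfies. Thus $\rd^{\gamma} \Phi \in \calS[I]$.

If $\Xi$ is classical, this holds for all $\gamma$, and $A_{x}, \phi \in C_{t} L^{2}$ by integration in time. So $\Phi$ is classical. By density and Step~3, $\Phi$ is an admissible Coulomb solution with data $\Xi$ for every $\Xi \in \calN$. This proves the theorem except for uniqueness.

\pfstep{Step 5. Uniqueness}
Let $\widetilde{\Phi}$ be any admissible Coulomb solution with data $\Xi \in \calN$, on a compact subinterval of $I$ containing $0$. Choose classical solutions $\widetilde{\Phi}^{n} \to \widetilde{\Phi}$ in $C_{t} \calH^{1}$, and denote their data by $\widetilde{\Xi}^{n}$. Let $\vartheta^{n}$ have mean zero on the unit ball and gradient $\nb \Delta^{-1} \dv \widetilde{a}^{n}$. Then $\Xi^{n} = \Gamma_{\vartheta^{n}} \widetilde{\Xi}^{n}$ is classical and Coulomb.

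Since $\dv a = 0$, we have $\nb \vartheta^{n} \to 0$ in $\dot{H}^{1}$. By Poincar\'e's inequality, $\vartheta^{n} \to 0$ in $L^{4}_{\mathrm{loc}}$, and almost everywhere after passing to a subsequence. Dominated convergence then gives $\Xi^{n} \to \Xi$ in $\calH^{1}$. For large $n$, let $\Phi^{n}$ be the solution constructed above from $\Xi^{n}$. We have $\Phi^{n} \to \Phi$ by Step~3, while Lemma~\ref{lem:fsp} gives
\begin{equation*}
\Phi^{n} = \Gamma_{\chi^{n}} \widetilde{\Phi}^{n}, \qquad \chi^{n} = \vartheta^{n} + \int_{0}^{t} (\widetilde{A}^{n}_{0} - A^{n}_{0}) \, \ud s.
\end{equation*}
In the limit, $\Phi = \Gamma_{\chi} \widetilde{\Phi}$ with $\chi = \int_{0}^{t} (\widetilde{A}_{0} - A_{0}) \, \ud s \in C_{t} L^{4}$. Both solutions are Coulomb, so $\chi(t)$ is a harmonic function in $L^{4}(\bbR^{4})$. Hence $\chi = 0$ and $\Phi = \widetilde{\Phi}$. \qed

\section{Proof of the multiplier estimate} \label{sec:mult}

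It remains to prove Lemma~\ref{lem:mult}. This is the only place where the definition of $S^{1}$ matters. Unless stated otherwise, norms in this section are taken over $\bbR^{1+4}$.

\subsection{The space $S^{1}$} \label{subsec:S1}
We recall the definition from \cite[Section~3]{KST}, in the version\footnote{In \cite{KST}, the term involving $\Box u$ is summed in $\ell^{1}$ over dyadic frequencies. That norm is stronger, so Theorem~\ref{thm:KST} holds for the present one.} used in \cite{OT1}:
\begin{equation*}
\nrm{u}_{S^{1}} = \Big( \sum_{k} \nrm{P_{k} \rd u}_{S_{k}}^{2} \Big)^{1/2} + \nrm{\Box u}_{L^{2} \dot{H}^{-1/2}}, \qquad S_{k} = \Sstr_{k} \cap X^{0, 1/2}_{\infty} \cap \Sang_{k},
\end{equation*}
where
\begin{gather*}
\nrm{v}_{\Sstr_{k}} = \sup_{\frac{1}{q} + \frac{3}{2p} \leq \frac{3}{4}} 2^{(\frac{1}{q} + \frac{4}{p} - 2) k} \nrm{v}_{L^{q} L^{p}} \quad (q, p \geq 2), \qquad
\nrm{v}_{X^{0, 1/2}_{\infty}} = \sup_{j} 2^{j/2} \nrm{Q_{j} v}_{L^{2}}, \\
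\nrm{v}_{\Sang_{k}}^{2} = \sup_{\ell < 0} \sum_{\omega} \nrm{P^{\omega}_{\ell} Q_{< k + 2 \ell} v}_{S^{\omega}_{k}(\ell)}^{2}.
\end{gather*}
The multipliers $P^{\omega}_{\ell}$ localize $\xi / \abs{\xi}$ smoothly to finitely overlapping caps with centers $\omega$ and diameter $2^{\ell}$. The sector norms are
\begin{align*}
\nrm{v}_{S^{\omega}_{k}(\ell)}^{2} ={}& \nrm{v}_{\Sstr_{k}}^{2} + 2^{-2k} \nrm{v}_{NE}^{2} + 2^{-3k} \sum_{\pm} \nrm{Q^{\pm} v}_{PW^{\mp}_{\omega}(\ell)}^{2} \\
&+ \sup_{k', \ell'} \sum_{\calC} \Big( \nrm{P_{\calC} v}_{\Sstr_{k}}^{2} + 2^{-2k} \nrm{P_{\calC} v}_{NE}^{2} + 2^{-2k' - k} \nrm{P_{\calC} v}_{L^{2} L^{\infty}}^{2} \\
&\hspace{7em} + 2^{-3(k' + \ell')} \sum_{\pm} \nrm{Q^{\pm} P_{\calC} v}_{PW^{\mp}_{\omega}(\ell)}^{2} \Big).
\end{align*}
Here $k' \leq k$, $\ell' \leq 0$ and $k + 2 \ell \leq k' + \ell' \leq k + \ell$. The multipliers $P_{\calC}$ localize $\xi$ smoothly to finitely overlapping, radially directed boxes of size $2^{k'} \times (2^{k' + \ell'})^{3}$. The null frame norms are
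\begin{equation*}
\nrm{v}_{NE} = \sup_{\nu \in \mathbb{S}^{3}} \nrm{\nb_{\nu^{\perp}} v}_{L^{\infty}_{t + \nu \cdot x} L^{2}}, \qquad
\nrm{v}_{PW^{\pm}_{\omega}(\ell)} = \inf_{v = \int v^{\nu} \ud \nu} \int_{\abs{\nu - \omega} \leq 2^{\ell}} \nrm{v^{\nu}}_{L^{2}_{t \pm \nu \cdot x} L^{\infty}} \, \ud \nu.
\end{equation*}
The inner norms are taken over the level sets of $t \pm \nu \cdot x$, and $\nb_{\nu^{\perp}}$ is the spatial gradient orthogonal to $\nu$. We also use the embedding $X^{0, 1/2}_{1} \subset S_{k}$ from \cite[Section~3]{KST}:
\begin{equation} \label{eq:X1}
\nrm{P_{k} v}_{S_{k}} \aleq \sum_{j} 2^{j/2} \nrm{Q_{j} P_{k} v}_{L^{2}} \qquad \text{if } P_{k} v \in L^{2}.
\end{equation}

Fix $k$ and $\ell < 0$, put $j = k + 2 \ell$, and choose a pair $(k', \ell')$ for each $\omega$. Writing out all the terms, we obtain a sum
\begin{equation} \label{eq:sum}
\sum_{M} \nrm{M v}_{Z_{M}}^{2},
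\end{equation}
and $\nrm{P_{k} v}_{\Sang_{k}}^{2}$ is the supremum of these sums. Each $M$ is $P_{k} P^{\omega}_{\ell} Q_{< j}$, possibly multiplied by $Q^{\pm}$, by $P_{\calC}$, or by both. Each $Z_{M}$ is one of the four kinds of norm above, with its weight. Let $\Pi_{M}$ be the sharp spatial Fourier projection onto the $2^{j-9}$-neighborhood of the $\xi$-support of $M$. We need three facts.

\begin{lemma} \label{lem:blocks}
The following hold uniformly over all the sums \eqref{eq:sum}.
\begin{enumerate}
\item The convolution kernel $K$ of $M$ satisfies $\int (1 + 2^{j} \abs{z})^{2} \abs{K(z)} \, \ud z \aleq 1$.
\item We have $\sum_{M} \nrm{\Pi_{M} w}_{L^{2}}^{2} \aleq \nrm{\widetilde{P}_{k} w}_{L^{2}}^{2}$.
\item If $w \in L^{2}$ has space-time Fourier support within distance $2^{j-9}$ of the support of the symbol of $M$, then $\nrm{w}_{Z_{M}} \aleq 2^{j/2} \nrm{w}_{L^{2}}$.
\end{enumerate}
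\end{lemma}

\begin{proof}
The symbol of $P_{k} P^{\omega}_{\ell} Q_{< j} Q^{\pm}$ is a bump function adapted to a box of size $2^{k} \times (2^{k + \ell})^{3} \times 2^{j}$. All sides of this box, and all sides of $\calC$, have length at least $2^{j}$. This gives (1). It also shows that the enlarged supports still overlap finitely, which is (2).

For (3), Fourier inversion writes $w$ as $\int_{\abs{\lambda} \aleq 2^{j}} e^{i \lambda t} w_{\lambda} \, \ud \lambda$, where the $w_{\lambda}$ are free waves of frequency $2^{k}$. By Cauchy-Schwarz, $\int 2^{-k} \nrm{\rd w_{\lambda}(0)}_{L^{2}_{x}} \, \ud \lambda \aleq 2^{j/2} \nrm{w}_{L^{2}}$. The bounds in $\Sstr_{k}$ and $NE$ then follow from the Strichartz estimates and from the energy flux estimate on null hyperplanes. For $L^{2} L^{\infty}$, Bernstein's inequality gives the constant
\begin{equation*}
2^{-k' - k/2} \, 2^{k'/2 + 3 (k' + \ell') / 2} = 2^{\ell'/2} \, 2^{k' + \ell' - k/2} \leq 2^{j/2}.
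\end{equation*}
For $PW^{\mp}_{\omega}(\ell)$, let $\nu$ be the direction of any point in the $\xi$-support of $M$. Parametrize the hyperplanes $t \mp \nu \cdot x = \mathrm{const}$ by $x$. On them $w$ has the frequencies $\xi \mp \tau \nu$. The component along $\nu$ is $\xi \cdot \nu - \abs{\xi} + O(2^{j}) = O(2^{j})$. The three orthogonal components are $O(2^{k' + \ell'})$ if $M$ contains $P_{\calC}$, and $O(2^{k})$ otherwise. Bernstein's inequality on these hyperplanes, averaged over such $\nu$, gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mult}}
We may assume that $\nrm{m}_{\calM} = 1$, and that $u$ is defined on $\bbR^{1+4}$ with $\nrm{u}_{S^{1}} = 1$.

\pfstep{Step 1. Low frequencies and high modulations}
We have $\Box (m u) = m \Box u + 2 \rd^{\mu} m \, \rd_{\mu} u + u \Box m$. By Hardy's inequality, $\brk{x}$ times the last two terms is bounded in $L^{\infty} L^{2}$. So \eqref{eq:hardy} gives
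\begin{equation} \label{eq:box}
\nrm{\rd (m u)}_{L^{\infty} L^{2}} + \nrm{\Box (m u)}_{L^{2} \dot{H}^{-1/2}} \aleq 1 \quad \text{on } I' \times \bbR^{4}.
\end{equation}
By \eqref{eq:Slin}, this already bounds $P_{\leq 0} (m u)$ in $S^{1}[I]$.

Choose $\kappa \in C^{\infty}_{c}(-2, 2)$ equal to $1$ on $I$, and put $\widetilde{m} = \kappa(t) m$ and $W = P_{> 0} (\widetilde{m} u)$. It suffices to bound $W$ in $S^{1}$. By \eqref{eq:box},
\begin{equation*}
\nrm{\rd W}_{L^{2}} + \nrm{\Box W}_{L^{2} \dot{H}^{-1/2}} \aleq 1.
\end{equation*}
The embedding \eqref{eq:X1} gives $\nrm{Q_{> k+2} P_{k} \rd W}_{S_{k}} \aleq 2^{-k/2} \nrm{P_{k} \Box W}_{L^{2}}$, which is square summable. It also bounds $Q_{\leq k+2} P_{k} \rd W$ for $k = 0, 1$, while $P_{k} W = 0$ for $k < 0$. Thus it remains to prove, for $k \geq 2$, that
\begin{equation} \label{eq:goal}
\nrm{Q_{\leq k+2} P_{k} \rd (\widetilde{m} u)}_{S_{k}} \aleq c_{k} := 2^{-k/2} + \sum_{\abs{k' - k} \leq 2} \nrm{P_{k'} v}_{S_{k'}}, \qquad \text{where } v = \rd u.
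\end{equation}

\pfstep{Step 2. Smoothing the multiplier at the modulation scale}
Put $m_{j} = S_{\leq j - 10} \widetilde{m}$ for $j \geq 0$, and $m_{j} = 0$ for $j < 0$. Since $\widetilde{m}$ is Lipschitz and supported in $\abs{t} \leq 2$,
\begin{equation} \label{eq:mj}
\abs{m_{j}} + \abs{\rd m_{j}} + 2^{j} \abs{\widetilde{m} - m_{j}} \aleq \brk{t}^{-1} \qquad (j \geq 0).
\end{equation}
We claim that, for every $j \leq k + 3$,
\begin{equation} \label{eq:split}
\rd (\widetilde{m} u) = m_{j} v + h_{j}, \qquad 2^{j/2} \nrm{P_{k} h_{j}}_{L^{2}} \aleq c_{k}.
\end{equation}
Indeed, $h_{j} = u \, \rd \widetilde{m} + (\widetilde{m} - m_{k}) v + (m_{k} - m_{j}) v$. After applying $P_{k}$, the first two terms are $O(2^{-k})$ in $L^{2}$. For the first this holds because $\nrm{\nb (u \, \rd \widetilde{m})}_{L^{2}} \aleq 1$ by Hardy's inequality, and for the second it follows from \eqref{eq:mj}. In the third term we may replace $v$ by $\widetilde{P}_{k} v$. We then use $2^{j/2} \abs{m_{k} - m_{j}} \aleq \brk{t}^{-1}$ and $\nrm{\widetilde{P}_{k} v}_{L^{\infty} L^{2}} \aleq c_{k}$.

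\pfstep{Step 3. The $\Sstr_{k}$ and $X^{0, 1/2}_{\infty}$ norms}
For $\Sstr_{k}$ we use \eqref{eq:split} with $j = k$. The term $h_{k}$ is handled by \eqref{eq:X1}. The operator $Q_{\leq k+2} P_{k}$ has a kernel bounded in $L^{1}$, so the other term is $O(\nrm{m_{k} \widetilde{P}_{k} v}_{\Sstr_{k}}) = O(c_{k})$.

In $X^{0, 1/2}_{\infty}$ only modulations $j \leq k + 3$ occur. For each of them we use \eqref{eq:split} with the same $j$, together with
\begin{equation*}
\nrm{Q_{j} P_{k} (m_{j} v)}_{L^{2}} = \nrm{Q_{j} P_{k} (m_{j} \widetilde{Q}_{j} \widetilde{P}_{k} v)}_{L^{2}} \aleq 2^{-j/2} c_{k}.
\end{equation*}

\pfstep{Step 4. The $\Sang_{k}$ norm}
Fix one of the sums \eqref{eq:sum}, with $j = k + 2 \ell$. We have $M Q_{\leq k+2} = M$ and
\begin{equation*}
M \rd (\widetilde{m} u) = M h_{j} + [M, m_{j}] v + m_{j} M v.
\end{equation*}
By Lemma~\ref{lem:blocks}(3), finite overlap and \eqref{eq:split}, we have $\sum_{M} \nrm{M h_{j}}_{Z_{M}}^{2} \aleq c_{k}^{2}$. The other two terms vanish unless $j \geq 0$, and are unchanged if $v$ is replaced by $\Pi_{M} v$. Put $\varepsilon_{M} = \nrm{\brk{t}^{-1} \Pi_{M} v}_{L^{2}}$. Then $\sum_{M} \varepsilon_{M}^{2} \aleq c_{k}^{2}$ by Lemma~\ref{lem:blocks}(2).

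For the commutator, write $z = (t, x)$ and
\begin{equation*}
[M, m_{j}] v(z) = \int K(y) \big( m_{j}(z - y) - m_{j}(z) \big) \Pi_{M} v(z - y) \, \ud y.
\end{equation*}
By \eqref{eq:mj}, the difference in parentheses is $O(\abs{y} \brk{y} \brk{t - y^{0}}^{-1})$. So Lemma~\ref{lem:blocks}(1) bounds the $L^{2}$ norm of the commutator by $O(2^{-j} \varepsilon_{M})$. Lemma~\ref{lem:blocks}(3) then gives
\begin{equation*}
\nrm{[M, m_{j}] v}_{Z_{M}} \aleq \varepsilon_{M}.
\end{equation*}

For the last term, we claim that
\begin{equation*}
\nrm{m_{j} M v}_{Z_{M}} \aleq \nrm{M v}_{Z_{M}} + \varepsilon_{M}.
\end{equation*}
This is immediate for $\Sstr_{k}$, $L^{2} L^{\infty}$ and $PW^{\pm}_{\omega}(\ell)$, which are stable under multiplication by bounded functions. In $NE$ there is one more term, in which the derivative falls on $m_{j}$. By Bernstein's inequality in the variable $t + \nu \cdot x$, \eqref{eq:mj} and Lemma~\ref{lem:blocks}(1), it obeys
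\begin{equation*}
2^{-k} \nrm{(\nb m_{j}) M v}_{L^{\infty}_{t + \nu \cdot x} L^{2}} \aleq 2^{-k/2} \nrm{\brk{t}^{-1} M \Pi_{M} v}_{L^{2}} \aleq \varepsilon_{M}.
\end{equation*}
Since $\sum_{M} \nrm{M v}_{Z_{M}}^{2} \leq \nrm{P_{k} v}_{\Sang_{k}}^{2}$, square summing over $M$ proves \eqref{eq:goal}. \qed

\end{document}
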